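\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\yesd}{\mathcal{YES}}
\newcommand{\nod}{\mathcal{NO}}
\newcommand{\mconj}{\textsc{Mconj}}
\newcommand{\conj}{\textsc{Conj}}
\newcommand{\dl}{\textsc{Dlist}}
\newcommand{\ltf}{\textsc{Ltf}}
\newcommand{\E}{\mathbf{E}}

\title{Short Proofs of Tight Bounds for the\\ Distribution-Free Testing of Monotone Conjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the theorem of Chen and Xie that the distribution-free testing of monotone conjunctions over $\{0,1\}^n$ has query complexity $\tilde\Theta(n^{1/3})$ for constant $\epsilon$. Both proofs yield better bounds than the original ones. Our one-sided tester makes $O(n^{1/3}/\epsilon^{2/3}+(\log n)/\epsilon)$ queries, in place of $O((n^{1/3}/\epsilon^5)\log^7(n/\epsilon))$. It is analyzed by comparing the input with a single conjunction, defined by majority vote. Our two-sided lower bound is $\Omega((n/\log n)^{1/3})$, in place of $\Omega(n^{1/3}/\log^3 n)$. It comes from a simpler hard instance and one coupling. The upper bound carries over to general conjunctions, and the lower bound to general conjunctions, decision lists and linear threshold functions.
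\end{abstract}

\section{Introduction}

A property tester inspects a small part of an object and decides whether the object has a given property or is far from having it \cite{RS96,GGR98}. In the \emph{distribution-free} model of Goldreich, Goldwasser and Ron \cite{GGR98}, the object is a function $f:\{0,1\}^n\to\{0,1\}$, and distance is measured under an unknown distribution $\calD$, as in PAC learning. The tester may query $f$ and sample from $\calD$.

This paper concerns \emph{monotone conjunctions}, the functions $\bigwedge_{i\in S}z_i$ with $S\subseteq[n]$. Glasner and Servedio \cite{GS09} showed that testing them takes $\tilde\Omega(n^{1/5})$ queries, and Dolev and Ron \cite{DR11} gave a tester with $\tilde O(n^{1/2}/\epsilon)$ queries. Chen and Xie \cite{CX16} then determined the exponent. They gave a one-sided tester with $O((n^{1/3}/\epsilon^5)\log^7(n/\epsilon))$ queries, and proved a two-sided lower bound of $\Omega(n^{1/3}/\log^3n)$ for a constant $\epsilon$. Theirs is still the result quoted in recent work \cite{CFP24,CFHS26}, and we know of no other proof of it. We prove both halves again, more simply and in a stronger form.

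\begin{theorem}\label{thm:upper}
Monotone conjunctions have a one-sided distribution-free tester that makes $O(n^{1/3}/\epsilon^{2/3}+(\log n)/\epsilon)$ queries.
\end{theorem}

\begin{theorem}\label{thm:lower}
For $\epsilon=1/2$, every distribution-free tester for monotone conjunctions, even an adaptive and two-sided one, makes $\Omega((n/\log n)^{1/3})$ queries.
\end{theorem}

For constant $\epsilon\le 1/2$ the two bounds differ by a factor of $O(\log^{1/3}n)$. The extensions obtained in \cite{CX16} also follow.

\begin{theorem}\label{thm:upper2}
The bound of Theorem \ref{thm:upper} also holds for general conjunctions.
\end{theorem}

\begin{theorem}\label{thm:lower2}
For $\epsilon=1/4$, the bound of Theorem \ref{thm:lower} also holds for general conjunctions, for decision lists, and for linear threshold functions.
\end{theorem}

For the last two classes, the larger lower bounds $\tilde\Omega(\sqrt n)$ \cite{CFP24} and $\tilde\Omega(n)$ \cite{CP22} are now known. We next outline the two main proofs and say which ideas come from earlier work. Throughout, a string is identified with the set of its zero coordinates.

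\subsection{The Lower Bound Approach}

The hard instances of \cite{GS09,CX16} are made of triples $A,B,A\cup B$ on which the function takes the values $1,1,0$. A few samples rarely include two sets of one triple. The difficulty is to define the function elsewhere so that queries do not help either. To this end Glasner and Servedio hide a special index in each triple, and add a large hidden set of coordinates that a query must avoid. Chen and Xie build the triples from hidden, shared blocks, and use a threshold rule that counts blocks of $A$ and of $B$. They then compare the tester with a query-free simulation, once on yes-instances and once on no-instances.

We keep the special indices (here called \emph{keys}), the forbidden set and the blocks. We also keep Chen and Xie's union bound over all answer sequences. Three changes shorten the proof.
\begin{enumerate}
\item We use pairs instead of triples. A $0$-set $\{\alpha\}$ inside a $1$-set $A$ is already a violation. The rule for the no-function becomes: a set that contains $\alpha$ has value $0$ unless it meets at least half of the blocks of $A$.
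\item We couple the yes-function $f$ with the no-function $g$, and run the tester on $f$ only. It remains to show that $g$ would have given the same answers.
\item The main step is a symmetry. Let $B$ be a block of a sample $A$ that lies in no other sample. The run on $f$ does not depend on which element of $B\cup\{\alpha\}$ is the key. So a query contains $\alpha$ and misses $B$ with probability at most $1/(|B|+1)$.
\end{enumerate}

\subsection{The Approach of Our Algorithm}

Our tester is a streamlined version of Chen and Xie's. Take the union of about $n^{1/3}$ sampled $1$-sets, and let $Z$ be a sparse random subset of it. The first stage checks that $f(Z)=1$. The second checks that $f(Z\cup\{\alpha\})=0$, where $\alpha$ is extracted from a sampled $0$-set by the binary search of Dolev and Ron \cite{DR11}. Chen and Xie's insight is that the queries of the two stages look alike, because a typical sample contributes few elements of its own to the union. We rely on it too. To turn it into a proof, they reduce to well-supported distributions, pass from the violation hypergraph of \cite{DR11} to a weighted bipartite graph, prune this graph until it is nearly regular, and double count sequences of samples.

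We replace all of these steps by one definition. Let $S$ be the set of indices that would usually pass the check of the second stage. If $f$ is far from every monotone conjunction, then it is far from the conjunction over $S$. So either many $0$-sets miss $S$, or many $1$-sets meet $S$. In the first case the second stage rejects, by the definition of $S$. In the second case we leave out one sample at a time and find that the first stage rejects. Defining the nearby function by majority vote goes back to Blum, Luby and Rubinfeld \cite{BLR93}, and leave-one-out arguments are standard in learning theory (see, e.g., \cite{HLW94}).

\medskip\noindent\textbf{Organization.} Section \ref{sec:pre} fixes the model and notation. Sections \ref{sec:upper} and \ref{sec:lower} prove Theorems \ref{thm:upper} and \ref{thm:lower}. Sections \ref{sec:upper2} and \ref{sec:lower2} derive the two extensions.

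\section{Preliminaries}\label{sec:pre}

Let $n\ge2$ and $0<\epsilon\le1$. Logarithms are to base $2$. A function $f:\{0,1\}^n\to\{0,1\}$ is \emph{$\epsilon$-far} from a class $\fC$ under a distribution $\calD$ if $\Pr_{z\sim\calD}[f(z)\ne\varphi(z)]\ge\epsilon$ for every $\varphi\in\fC$.

\begin{definition}
A \emph{distribution-free tester} for $\fC$ is a randomized algorithm that is given $\epsilon$, a black box for $f$, and an oracle for independent labelled samples $(z,f(z))$ with $z\sim\calD$. For all $f$ and $\calD$, it accepts with probability at least $2/3$ if $f\in\fC$, and rejects with probability at least $2/3$ if $f$ is $\epsilon$-far from $\fC$ under $\calD$. It is \emph{one-sided} if it never rejects a member of $\fC$. Its number of queries counts the calls to both oracles.
\end{definition}

We write $\mconj$, $\conj$, $\dl$ and $\ltf$ for the monotone conjunctions, the conjunctions of arbitrary literals (including the constant $0$), the decision lists, and the linear threshold functions. The last are the indicator functions of conditions $\sum_iw_iz_i\ge\theta$. About decision lists we need only the standard inclusions $\mconj\subseteq\conj\subseteq\dl\subseteq\ltf$.

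We identify $z\in\{0,1\}^n$ with the set $Z=\{i:z_i=0\}$. The monotone conjunction over $S$ is then
\[
\chi_S(Z)=1\iff Z\cap S=\emptyset .
\]
A set $Z$ is a \emph{$b$-set} if $f(Z)=b$. The notation $Z\subseteq_pU$ means that $Z$ contains each element of $U$ independently with probability $p$.

We use Markov's inequality, the Bonferroni inequality $\Pr[\bigcup_jE_j]\ge\sum_j\Pr[E_j]-\sum_{j<j'}\Pr[E_j\cap E_{j'}]$, and the Paley--Zygmund inequality $\Pr[G\ge\E[G]/2]\ge\E[G]^2/(4\E[G^2])$ for a bounded $G\ge0$ with positive mean.

\section{Upper Bound: Proof of Theorem \ref{thm:upper}}\label{sec:upper}

\subsection{A One-sided Algorithm}

Following \cite{DR11}, we assign an index $h(X)$ to each nonempty $0$-set $X$ by binary search. While the current set has at least two elements, split it into a lower and an upper half. Continue with the lower half if it is a $0$-set, and with the upper half otherwise. Let $h(X)$ be the element left at the end. If $f=\chi_S$, the current set always meets $S$. This gives the following property.

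\begin{property}\label{prop:search}
The index $h(X)$ lies in $X$ and is found with at most $\lceil\log n\rceil$ queries. If $f=\chi_S$, then $h(X)\in S$.
\end{property}

The tester is Algorithm 1 in Figure \ref{fig:alg}. Its parameters are
\[
k=\big\lceil(\epsilon n)^{1/3}\big\rceil,\qquad t=\lceil16k/\epsilon\rceil,\qquad p=\frac{k}{16n},\qquad s=\Big\lceil\frac4{kp}\Big\rceil .
\]
Since $k\le2n^{1/3}$, we have $kp\le1/4$.

\begin{figure}[t]
\textbf{Algorithm 1: Monotone Conjunctions.}
\begin{description}
\item[Stage 0.] Draw $X_1,\dots,X_t\sim\calD$. Let $U$ be the union of the $1$-sets among them, and let $V$ be the union of the $1$-sets among $X_1,\dots,X_{t-1}$.
\item[Stage 1.] Repeat $s$ times: draw $Z\subseteq_pU$, and \textsf{reject} if $f(Z)=0$.
\item[Stage 2.] Repeat $\lceil2/\epsilon\rceil$ times: draw $X\sim\calD$, and if $f(X)=0$ do the following. \textsf{Reject} if $X=\emptyset$. Otherwise let $\alpha=h(X)$, draw $Z\subseteq_pV$, and \textsf{reject} if $\alpha\in V$ or $f(Z\cup\{\alpha\})=1$.
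\end{description}
\textsf{Accept} if neither stage rejects.
\caption{The tester for monotone conjunctions.}\label{fig:alg}
\end{figure}

\begin{observation}\label{obs:cost}
Algorithm 1 makes $O(t+s+(\log n)/\epsilon)=O(n^{1/3}/\epsilon^{2/3}+(\log n)/\epsilon)$ queries.
\end{observation}

\begin{lemma}\label{lem:complete}
Algorithm 1 accepts every $f\in\mconj$ with probability $1$.
\end{lemma}
\begin{proof}
Let $f=\chi_S$. Both $U$ and $V$ avoid $S$, so Stage 1 does not reject. In Stage 2 every $0$-set is nonempty, and $\alpha\in S$ by Property \ref{prop:search}. Hence $\alpha\notin V$ and $f(Z\cup\{\alpha\})=0$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $f$ is $\epsilon$-far from $\mconj$ under $\calD$, then Algorithm 1 rejects with probability at least $1/64$.
\end{lemma}

Given Lemma \ref{lem:sound}, run Algorithm 1 independently $100$ times and reject if any run does. A function that is $\epsilon$-far is then rejected with probability at least $1-(63/64)^{100}>3/4$. Together with Observation \ref{obs:cost} and Lemma \ref{lem:complete}, this proves Theorem \ref{thm:upper}.

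\subsection{Analysis of Algorithm 1}

Fix $f$ and $\calD$. For the analysis, let both stages run to the end even after a rejection.

\begin{definition}
A set $Y\subseteq[n]$ \emph{votes for} an index $i$ if
\[
i\notin Y\qquad\text{and}\qquad\Pr_{Z\subseteq_pY}\big[f(Z\cup\{i\})=0\big]\ge1/2 .
\]
Let $S$ be the set of indices $i$ such that the random set $V$ of Stage 0 votes for $i$ with probability at least $1/2$.
\end{definition}

The set $S$ is not random; it depends only on $f$, $\calD$ and $\epsilon$. If $f$ is $\epsilon$-far from $\mconj$, then $f$ and $\chi_S$ differ on a set of mass at least $\epsilon$. So the hypothesis of one of the next two lemmas holds, and Lemma \ref{lem:sound} follows from them.

\begin{lemma}
If $\Pr_{X\sim\calD}[f(X)=0\text{ and }X\cap S=\emptyset]\ge\epsilon/2$, then Stage 2 rejects with probability at least $1/8$.
\end{lemma}
\begin{proof}
With probability at least $1-1/e>1/2$, Stage 2 draws a $0$-set that avoids $S$. Let $X$ be the first one. If $X=\emptyset$, the stage rejects. Otherwise $\alpha=h(X)$ lies in $X$, so $\alpha\notin S$. As $V$ is independent of the samples of Stage 2, it fails to vote for $\alpha$ with probability at least $1/2$. In that case the check on $\alpha$ rejects with probability at least $1/2$.
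\end{proof}

\begin{lemma}
If $\Pr_{X\sim\calD}[f(X)=1\text{ and }X\cap S\ne\emptyset]\ge\epsilon/2$, then Stage 1 rejects with probability at least $1/64$.
\end{lemma}
\begin{proof}
For $j\in[t]$, let $V_j$ be the union of the $1$-sets among the samples of Stage 0 other than the $j$th. It is independent of $X_j$ and has the same distribution as $V$. Call $j$ a \emph{candidate} if $X_j$ is a $1$-set that meets $S$, and in that case put $i_j=\min(X_j\cap S)$. Call a candidate $j$ \emph{good} if $V_j$ votes for $i_j$.

We first show that there are often many good candidates. The number $M$ of candidates is binomial with mean $\mu\ge\epsilon t/2\ge8k$, so $\E[M^2]\le\mu^2+\mu\le2\mu^2$. The number $G$ of good candidates is at most $M$, and $\E[G]\ge\mu/2$ by the definition of $S$. The Paley--Zygmund inequality gives
\[
\Pr[G\ge2k]\ge\Pr\big[G\ge\E[G]/2\big]\ge\frac{(\mu/2)^2}{4\cdot2\mu^2}=\frac1{32}.
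\]

Now fix samples with $G\ge2k$. For good $j$ let $P_j=X_j\setminus V_j$. Then $i_j\in P_j$, and $U$ is the disjoint union of $V_j$ and $P_j$. The sets $P_j$ are pairwise disjoint, so fewer than $k$ of them have more than $n/k$ elements. Choose $k$ good candidates with $|P_j|\le n/k$. For each of them, and for $Z\subseteq_pU$, consider the event
\[
E_j:\qquad Z\cap P_j=\{i_j\}\quad\text{and}\quad f\big((Z\cap V_j)\cup\{i_j\}\big)=0 .
\]
This event implies $f(Z)=0$. Its two conditions are independent. The first has probability $p(1-p)^{|P_j|-1}\ge p(1-pn/k)=15p/16$. The second has probability at least $1/2$, because $V_j$ votes for $i_j$. Also $\Pr[E_j\cap E_{j'}]\le p^2$ for $j\ne j'$, because $i_j\ne i_{j'}$. By the Bonferroni inequality and $kp\le1/4$,
\[
\Pr[f(Z)=0]\ge\frac{15kp}{32}-\frac{(kp)^2}2\ge\frac{kp}4 .
\]
So one of the $s\ge4/(kp)$ repetitions rejects with probability at least $1-1/e>1/2$.
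\end{proof}

\section{Lower Bound: Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Let $n$ be sufficiently large, and set
\[
L=\lceil\log n\rceil,\qquad q=\Big\lfloor\frac{(n/L)^{1/3}}{50}\Big\rfloor,\qquad m=100q^2,\qquad N=2^9qL .
\]
Then $(N+1)m\le51300\,q^3L\le n/2$ and $m=o(n)$.

We define two distributions over pairs (function, distribution). Under $\yesd$ the function is always in $\mconj$, and under $\nod$ it is always $(1/2)$-far from $\mconj$. By a \emph{$q$-query algorithm} we mean a deterministic algorithm that receives $q$ unlabelled samples and then makes $q$ adaptive black-box queries.

\begin{lemma}\label{lem:indist}
The probabilities that a $q$-query algorithm accepts under $\yesd$ and under $\nod$ differ by at most $0.1$.
\end{lemma}

A tester with at most $q$ queries can draw its samples in advance and obtain their labels from the black box. It is therefore a random mixture of $q$-query algorithms. Its two acceptance probabilities must differ by at least $1/3$, so Lemma \ref{lem:indist} implies Theorem \ref{thm:lower}.

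\subsection{The Two Distributions $\yesd$ and $\nod$}

Both distributions begin with the same two independent random choices.
\begin{enumerate}
\item Partition $[n]$ uniformly at random into $m$ single elements $\alpha_1,\dots,\alpha_m$ (the \emph{keys}), $N$ \emph{blocks} $B_1,\dots,B_N$ of size $m$ each, and a \emph{forbidden set} $F$ of size $n-(N+1)m\ge n/2$.
\item For each $i\in[m]$, draw an independent uniform \emph{list} $\lambda_i\in[N]^L$.
\end{enumerate}
Let $W_i=\bigcup_{\ell\in[L]}B_{\lambda_i(\ell)}$ and $A_i=W_i\cup\{\alpha_i\}$. A set \emph{unlocks} $i$ if it meets $B_{\lambda_i(\ell)}$ for at least $L/2$ positions $\ell\in[L]$. Define a function $g$, and a function $f_J$ for each $J\subseteq[m]$, by
\begin{align*}
f_J(Z)=1&\iff Z\cap F=\emptyset\text{ and $Z$ contains no $\alpha_i$ with $i\in J$},\\
g(Z)=1&\iff Z\cap F=\emptyset\text{ and $Z$ unlocks every $i$ with $\alpha_i\in Z$}.
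\end{align*}

\noindent\textbf{The distribution $\yesd$.} Draw a uniformly random $J\subseteq[m]$. The function is $f_J$, which is a monotone conjunction. To draw a sample, pick $i\in[m]$ uniformly, and return $\{\alpha_i\}$ if $i\in J$ and $A_i$ otherwise.

\medskip\noindent\textbf{The distribution $\nod$.} The function is $g$. To draw a sample, pick $i\in[m]$ uniformly, and return $\{\alpha_i\}$ or $A_i$ according to a fresh fair coin. We have $g(\{\alpha_i\})=0$ and $g(A_i)=1$. A monotone conjunction that is $1$ on $A_i$ is also $1$ on its subset $\{\alpha_i\}$. So it disagrees with $g$ on one set of every pair, and $g$ is $(1/2)$-far from $\mconj$.

\medskip
We record one estimate on lists.

\begin{lemma}\label{lem:list}
Fix $\Gamma\subseteq[N]$ with $|\Gamma|\le2qL$. A uniform $\lambda\in[N]^L$ has $\lambda(\ell)\in\Gamma$ for at least $L/4$ positions $\ell$ with probability at most $1/n$.
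\end{lemma}
\begin{proof}
We have $|\Gamma|/N\le2^{-8}$. A union bound over sets of positions gives $2^L(2^{-8})^{L/4}=2^{-L}\le1/n$.
\end{proof}

\subsection{The Functions $f_J$ and $g$ Agree on All Queries}

In the next lemma the probability is over the partition and the lists. The set $I'$ is needed only in Section \ref{sec:lower2}; for Theorem \ref{thm:lower} it is empty.

\begin{lemma}\label{lem:agree}
Fix pairwise disjoint $J,I,I'\subseteq[m]$ with $|I|+|I'|\le q$. Consider a deterministic algorithm whose input consists of $\alpha_i$ for $i\in J$, $A_i$ for $i\in I$, and $W_i$ for $i\in I'$, and which makes $q$ adaptive queries to $f_J$. With probability at least $0.95$, each of its queries $Z$ satisfies $f_J(Z)=g(Z)$.
\end{lemma}
\begin{proof}
Let $U$ be the set of all coordinates that occur in the input. It consists of the keys $\alpha_i$ with $i\in I\cup J$ and at most $qL$ blocks. Let $H$ be the union of the queries that avoid $F$. Consider four events.
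\begin{itemize}
\item[] $E_0$: $|H\setminus U|\ge2q$.
\item[] $E_1$: $H$ contains a key outside $U$.
\item[] $E_2$: $H$ unlocks some $i\in J$.
\item[] $E_3$: for some $i\in I$, some query contains $\alpha_i$ and does not unlock $i$.
\end{itemize}
Suppose that $f_J(Z)\ne g(Z)$ for a query $Z$. Then $Z$ avoids $F$, so $Z\subseteq H$. If $f_J(Z)=0$, then $Z$ contains some $\alpha_i$ with $i\in J$. It unlocks this $i$ because $g(Z)=1$, so $E_2$ holds. If $f_J(Z)=1$, then $Z$ contains a key $\alpha_i$ that it does not unlock, and $i\notin J$. So $E_3$ holds if $i\in I$, and $E_1$ holds otherwise. It remains to bound the probabilities of the four events.

\medskip\noindent\textbf{Event $E_0$.} Condition on the lists and on the keys and blocks that make up $U$. This fixes the input, and the remaining parts form a uniformly random partition of $[n]\setminus U$. The answer to a query is now determined by whether the query avoids $F$. Hence $H$ is one of at most $2^q$ fixed sets, one for each sequence of these $q$ bits. As $|F|\ge n/2$, a fixed set with at least $2q$ elements outside $U$ avoids $F$ with probability at most $2^{-2q}$. Since $H$ avoids $F$, we get $\Pr[E_0]\le2^q\cdot2^{-2q}=o(1)$.

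\medskip\noindent\textbf{Event $E_1$.} Condition in addition on $F$, which fixes $H$. Each key outside $U$ is uniform in $[n]\setminus(U\cup F)$, a set with at least $(N-qL)m$ elements. Therefore
\[
\Pr[E_1\setminus E_0]\le m\cdot\frac{2q}{(N-qL)m}=o(1).
\]

\noindent\textbf{Event $E_2$.} Neither the input nor $f_J$ depends on the lists $\lambda_i$ with $i\in J$. Condition on everything except these lists, which fixes $U$ and $H$. If $E_0$ fails, then $H$ meets at most $qL+2q\le2qL$ blocks. By Lemma \ref{lem:list}, $\Pr[E_2\setminus E_0]\le m/n=o(1)$.

\medskip\noindent\textbf{Event $E_3$.} For $i\in I$, call a position $\ell$ of $\lambda_i$ \emph{private} if $\lambda_i(\ell)$ occurs in no list $\lambda_j$ with $j\in(I\cup I')\setminus\{i\}$. By Lemma \ref{lem:list}, except with probability $q/n=o(1)$, every $\lambda_i$ with $i\in I$ has fewer than $L/4$ positions that are not private. Fix lists with this property. Fix also $i\in I$ and $r\in[q]$, and let $Z$ be the $r$th query.

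Let $\ell$ be a private position of $\lambda_i$, and let $B=B_{\lambda_i(\ell)}$. Condition on the set $B\cup\{\alpha_i\}$ and on all other parts of the partition. This fixes the input, because $B$ and $\alpha_i$ occur in it only together, inside $A_i$. It fixes $f_J$, because $i\notin J$. So it fixes $Z$, while $\alpha_i$ is still uniform among the $m+1$ elements of $B\cup\{\alpha_i\}$. At most one choice of $\alpha_i$ makes it the only element of $Z$ in this set. Thus
\[
\Pr[\alpha_i\in Z\text{ and }Z\cap B=\emptyset]\le\frac1{m+1}.
\]
The expected number of private positions for which this happens is therefore at most $L/m$. If $Z$ contains $\alpha_i$ and does not unlock $i$, then it happens for more than $L/2-L/4=L/4$ private positions. By Markov's inequality this has probability at most $4/m$. A union bound over $i$ and $r$ gives $\Pr[E_3]\le4q^2/m+o(1)=0.04+o(1)$.

\medskip
The four bounds add up to $0.04+o(1)\le0.05$.
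\end{proof}

\subsection{Coupling the Two Distributions}\label{sec:coupling}

\begin{proof}[Proof of Lemma \ref{lem:indist}]
Generate the two experiments with the same partition, the same lists, and the same sample indices $i_1,\dots,i_q\in[m]$. The indices are distinct except with probability $\binom q2/m\le0.01$. When they are distinct, the indicators of $i_1\in J,\dots,i_q\in J$ are independent fair bits, and they are independent of the partition and the lists. We may then use them as the coins of the $\nod$ samples, so that both experiments produce the same samples. When the indices are not distinct, use fresh coins.

Fix $J$ and distinct indices, and let $I=\{i_1,\dots,i_q\}\setminus J$ and $I'=\emptyset$. The samples can be computed from the input described in Lemma \ref{lem:agree}. So with probability at least $0.95$, the function $g$ agrees with $f_J$ on every query of the run on $f_J$. In that case the two runs are identical. The acceptance probabilities thus differ by at most $0.01+0.05<0.1$.
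\end{proof}

\section{Extending the Upper Bound to General Conjunctions}\label{sec:upper2}

We repeat the reduction of \cite{CX16} for completeness.

\begin{proof}[Proof of Theorem \ref{thm:upper2}]
Draw $\lceil3/\epsilon\rceil$ samples, and accept if none is a $1$-set. Otherwise let $C$ be the first $1$-set. Run the tester of Section \ref{sec:upper} on the function $f'(Z)=f(Z\triangle C)$ and the distribution $\calD'$ of $X\triangle C$, where $X\sim\calD$. The map $Z\mapsto Z\triangle C$ negates the variables in $C$, so it preserves $\conj$.

If $f\in\conj$, then $f'$ is a conjunction that is true on the all-ones string. It is therefore monotone, and is accepted. Now let $f$ be $\epsilon$-far from $\conj$. The $1$-sets have mass at least $\epsilon$, since the constant $0$ is in $\conj$. Also $f'$ is $\epsilon$-far from $\conj\supseteq\mconj$ under $\calD'$. So the algorithm rejects with probability at least $(1-e^{-3})\cdot3/4>2/3$.
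\end{proof}

\section{Extending the Lower Bound to Larger Classes}\label{sec:lower2}

We keep the functions $f_J$ and $g$ and change only the samples. As in \cite{GS09,CX16}, distance from $\ltf$ is certified by two $1$-strings and two $0$-strings with the same sum.

\begin{proof}[Proof of Theorem \ref{thm:lower2}]
Split $[m]$ into $m/2$ fixed \emph{groups} $\{i,i'\}$ of size two. Each group has four ordered pairs $(a,b)\in\{i,i'\}^2$, and we put $X_{a,b}=\{\alpha_a\}\cup W_b$.

In $\nod^*$ the function is $g$. A sample is $X_{a,b}$ for a uniform group and a fresh uniform pair $(a,b)$ of that group. By Lemma \ref{lem:list}, except with probability $m/n=o(1)$, there is no pair with $a\ne b$ such that $W_b$ unlocks $a$. Then $g(X_{a,b})=1$ exactly when $a=b$. Viewed as vectors in $\{0,1\}^n$, the four sets of a group satisfy
\[
X_{i,i}+X_{i',i'}=X_{i,i'}+X_{i',i}.
\]
So every linear threshold function disagrees with $g$ on one of the four, and $g$ is $(1/4)$-far from $\ltf$.

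In $\yesd^*$ we select in advance one uniform pair from each group, independently. Let $J$ be the set of first entries of the selected pairs $(a,b)$ with $a\ne b$. The function is $f_J\in\mconj$. A sample is $X_{a,b}$ for the selected pair of a uniform group.

The $q$ sampled groups are distinct except with probability $\binom q2/(m/2)\le0.01$. When they are distinct, we couple the two experiments to have the same samples, as in Section \ref{sec:coupling}. Fix the selected pairs and the sampled groups. For each sampled pair $(a,b)$, put $b$ in $I$ if $a=b$, and in $I'$ otherwise. The sets $J,I,I'$ are pairwise disjoint, because each group has only one selected pair. Every sample is either $A_b$ with $b\in I$, or $\{\alpha_a\}\cup W_b$ with $a\in J$ and $b\in I'$. So Lemma \ref{lem:agree} applies, and the acceptance probabilities of a $q$-query algorithm differ by at most $0.06$.

For any class $\fC$ with $\mconj\subseteq\fC\subseteq\ltf$, a tester with $\epsilon=1/4$ must achieve a difference of at least $1/3-o(1)$. It therefore makes more than $q$ queries.
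\end{proof}

\begin{thebibliography}{CFHS26}

\bibitem[BLR93]{BLR93} M.~Blum, M.~Luby, and R.~Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{Journal of Computer and System Sciences} 47(3):549--595, 1993.

\bibitem[CFHS26]{CFHS26} X.~Chen, R.~Ferreira Pinto Jr., N.~Harms, and R.~A. Servedio. Testable testing: distribution-robust property testing. arXiv:2611.27033, 2026.

\bibitem[CFP24]{CFP24} X.~Chen, Y.~Fei, and S.~Patel. Distribution-free testing of decision lists with a sublinear number of queries. In \emph{STOC}, 2024. arXiv:2404.11103.

\bibitem[CP22]{CP22} X.~Chen and S.~Patel. Distribution-free testing for halfspaces (almost) requires PAC learning. In \emph{SODA}, 2022.

\bibitem[CX16]{CX16} X.~Chen and J.~Xie. Tight bounds for the distribution-free testing of monotone conjunctions. In \emph{SODA}, 2016. arXiv:1511.03333.

\bibitem[DR11]{DR11} E.~Dolev and D.~Ron. Distribution-free testing for monomials with a sublinear number of queries. \emph{Theory of Computing} 7:155--176, 2011.

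\bibitem[GGR98]{GGR98} O.~Goldreich, S.~Goldwasser, and D.~Ron. Property testing and its connection to learning and approximation. \emph{Journal of the ACM} 45(4):653--750, 1998.

\bibitem[GS09]{GS09} D.~Glasner and R.~A. Servedio. Distribution-free testing lower bound for basic Boolean functions. \emph{Theory of Computing} 5:191--216, 2009.

\bibitem[HLW94]{HLW94} D.~Haussler, N.~Littlestone, and M.~K. Warmuth. Predicting $\{0,1\}$-functions on randomly drawn points. \emph{Information and Computation} 115(2):248--292, 1994.

\bibitem[RS96]{RS96} R.~Rubinfeld and M.~Sudan. Robust characterizations of polynomials with applications to program testing. \emph{SIAM Journal on Computing} 25(2):252--271, 1996.

\end{thebibliography}

\end{document}
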